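\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Res}{\operatorname{Res}}
\numberwithin{equation}{section}

\begin{document}

\title{A Spectral Approach to Differential Transcendence\\
for Consecutive Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the exponential generating function of the permutations
avoiding the consecutive pattern $1423$ satisfies no algebraic differential
equation. This settles a question left open by Beaton, Conway and Guttmann
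and by Di Vizio, Fernandes and Mishna. We write the generating function
through the resolvent of an integral operator, and show that the poles of a
Laplace transform obstruct differential equations when they are linearly
independent over the rationals. We also prove a companion criterion: if an
exponential generating function is meromorphic with infinitely many poles,
then the ordinary generating function is differentially transcendental.
This establishes a conjecture of Pak and Yeliussizov for all such sequences.
\end{abstract}

\section{Introduction}

Our subject is the integral operator
\begin{equation}
(Vf)(y)=\int_{0}^{y}\Bigl(J_{0}\bigl(2\sqrt{s(y-s)}\bigr)-1\Bigr)f(s)\,ds
\label{equation_V}
\end{equation}
and what it reveals about the permutations that avoid the consecutive
pattern $1423$. Here $J_{0}(2\sqrt{w})=\sum_{k\geq0}(-w)^{k}/k!^{2}$ is the
Bessel function.

To state the problem, fix a pattern $\sigma\in\mathfrak{S}_{m+1}$ with
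$m\geq2$. A permutation \emph{avoids} $\sigma$ if no $m+1$ adjacent entries
have the same relative order as $\sigma$. Let $\alpha_{n}(\sigma)$ count such
permutations in $\mathfrak{S}_{n}$, and put
$$A_{\sigma}(z)=\sum_{n\geq0}\alpha_{n}(\sigma)\frac{z^{n}}{n!}.$$
A series $f$ satisfies an \emph{algebraic differential equation} of order at
most $r$ if $P(z,f,f',\ldots,f^{(r)})=0$ for some nonzero polynomial $P$. In
that case $f$ is \emph{differentially algebraic}, and otherwise it is
\emph{differentially transcendental}. It is \emph{strongly} differentially
transcendental if no such equation exists even with convergent Laurent series
as coefficients. A series satisfying a linear equation with polynomial
coefficients is \emph{D-finite}.

Beaton, Conway and Guttmann~\cite{BCG} asked where $A_{\sigma}$ lies in this
hierarchy, and looked by computer for algebraic differential equations in the
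unsolved cases, without finding any. For the pattern $1423$, Di Vizio,
Fernandes and Mishna~\cite{DFM} proved that an auxiliary ordinary generating
function is differentially transcendental. They noted that this does not
decide the question for $A_{1423}$. We decide it.

\begin{theorem}
The function $A_{1423}(z)$ is differentially transcendental.
\label{theorem_1423}
\end{theorem}

No shorter pattern has this property, by the formulas of Elizalde and
Noy~\cite{EN03}. We know of no earlier published example of any length.

Ehrenborg, Kitaev and Perry~\cite{EKP}
regard a permutation as a point of a cube, so that avoidance is described
by the powers of an integral operator $T$. The generating function is then a
matrix element of the resolvent of $T$, and its poles give asymptotic
expansions. We use poles for a different purpose. Each of the next two
theorems bounds the order of a differential equation from below by a count of
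poles.

Let $h$ be an entire function with $h(x)=O(e^{cx})$ as $x\to+\infty$, and let
$H(u)=\int_{0}^{\infty}h(x)e^{-ux}dx$. Call $H$ \emph{tame} if it extends
meromorphically to the half-plane $\re u>0$ and if, for all $\delta>0$ and
$K\geq1$, there is a rational function $R$ such that
\begin{equation}
H(u)-R(u)=O(|u|^{-K})\quad\text{as $|u|\to\infty$ with $\re u\geq\delta$.}
\label{equation_tame}
\end{equation}
The model is $h(x)=(e^{xB}f,g)$ for a bounded operator $B$ with a compact
power. Then $H(u)=((uI-B)^{-1}f,g)$ is tame, and its poles in the half-plane
are eigenvalues of $B$.

\begin{theorem}
Suppose that $H$ is tame and has $N$ poles in $\re u>0$ that are linearly
independent over $\QQ$. Then every algebraic differential equation for $h$
has order at least $N$.
\label{theorem_Laplace}
\end{theorem}

The second criterion goes in the opposite direction. It needs no condition on
the growth of the function or on the position of its poles.

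\begin{theorem}
Suppose that $f(z)=\sum_{n\geq0}a_{n}z^{n}/n!$ converges near $0$ and extends
to a meromorphic function on $\CC$ with at least $N$ distinct poles. Then
every algebraic differential equation for $F(t)=\sum_{n\geq0}a_{n}t^{n}$, with
convergent Laurent series as coefficients, has order at least $N$. In
particular, if $f$ has infinitely many poles then $F$ is strongly
differentially transcendental.
\label{theorem_Borel}
\end{theorem}

The function $A_{\sigma}$ is meromorphic for every $\sigma$, because a power of
$T$ is compact~\cite{EKP}. So Theorem~\ref{theorem_Borel} applies whenever
infinitely many eigenvalues of $T$ contribute to it. A pattern is
\emph{non-overlapping} if two of its occurrences never share more than one
position. More than a third of the patterns of each length are of this
kind~\cite{Bona}.

\begin{corollary}
Let $\sigma$ be $1423$, or a monotone or non-overlapping pattern of length at
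least $3$. Then $\sum_{n\geq0}\alpha_{n}(\sigma)t^{n}$ is strongly
differentially transcendental.
\label{corollary_patterns}
\end{corollary}

Pak and Yeliussizov conjectured that if the ordinary and the exponential
generating function of a sequence are both differentially algebraic, then
they are D-finite; see~\cite{Pak,BDR}. We do not prove this in general.
Theorem~\ref{theorem_Borel} proves it whenever the exponential generating
function is meromorphic with infinitely many poles. It also settles the
following class completely. An \emph{exponential polynomial} is a finite sum
$\sum p_{j}(z)e^{\mu_{j}z}$ with polynomial coefficients $p_{j}$.

\begin{corollary}
If $\sum a_{n}z^{n}/n!$ is a quotient of two exponential polynomials, then
$\sum a_{n}t^{n}$ is either D-finite or strongly differentially
transcendental.
\end{corollary}
\begin{proof}
By Theorem~\ref{theorem_Borel} we may assume that the quotient has finitely
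many poles, so that a polynomial multiple of it is entire. An entire quotient
of exponential polynomials is an exponential polynomial divided by a
polynomial~\cite{BD}. Hence $\sum a_{n}z^{n}/n!$ is D-finite, and so is
$\sum a_{n}t^{n}$.
\end{proof}

\begin{example}
For the pattern $1423$ we apply Theorem~\ref{theorem_Laplace} to $h(x)=g(-x)$,
where $g=A_{1423}'/A_{1423}^{2}$. The poles are $1$ and its iterated preimages
under $u\mapsto u+1/u$. The first three of them give, as $x\to+\infty$,
\begin{equation}
h(x)=c\cdot\left(e^{x}+\frac{2}{\sqrt3}\,e^{x/2}
\cos\Bigl(\frac{\sqrt3}{2}x+\frac{\pi}{6}\Bigr)\right)+O(e^{0.36x}),
\label{equation_example}
\end{equation}
where $c=0.4271\ldots$. See Section~\ref{section_1423}.
\end{example}

\begin{example}
The pattern $213$ is non-overlapping, and
$1/A_{213}(z)=1-\int_{0}^{z}e^{-s^{2}/2}ds$ by~\cite{EN03}. Thus its
exponential generating function is differentially algebraic, while its
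ordinary generating function is not. The same holds for the sequence of
derivatives of any non-constant elliptic function at a regular point.
\end{example}

\begin{example}
The bound in Theorem~\ref{theorem_Borel} is sharp. If $f$ is the sum of
$(1-z/\omega)^{-1}$ over $N$ distinct values of $\omega$, then $F$ is a sum of
$N$ series $\sum n!\,(t/\omega)^{n}$. Each of them satisfies an inhomogeneous
linear equation of order one, so $F$ satisfies an equation of order $N$.
\end{example}

We end this section with an account of earlier work and of the ideas that we
borrow. The patterns of length four fall into seven classes with distinct
generating functions. Elizalde and Noy~\cite{EN03,EN12} found linear
differential equations for $1/A_{\sigma}$ in four of them. For $1423$ they used
the cluster method of Goulden and Jackson~\cite{GJ} to obtain a functional
equation for the ordinary generating function of clusters; see
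also~\cite{DK}. Our equation~(\ref{equation_functional}) is theirs after a
change of variables. Beaton, Conway and Guttmann~\cite{BCG} solved it by
iteration, located its poles and deduced that $1/A_{1423}$ is not D-finite. Its
solution is the series shown to be differentially transcendental
in~\cite{DFM}. D-finiteness passes between ordinary and exponential generating
functions, but differential transcendence does not, as the Bell numbers
show~\cite{Klazar}. What we add for $1423$ is the control of the solution in
half-planes, the independence of its poles, and
Theorem~\ref{theorem_Laplace}.

That theorem is modeled on Ostrowski's result~\cite{Ostrowski} that the
exponents of a differentially algebraic Dirichlet series have a finite basis.
Our exponents are complex, and we have no convergent series.

The closest predecessor of Theorem~\ref{theorem_Borel} is the work of Bostan,
Di Vizio and Raschel~\cite{BDR}. They prove strong differential transcendence
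for solutions of first-order difference equations, among them the ordinary
generating functions of the Bernoulli, Euler and Genocchi numbers. We need no
functional equation, although unlike them we do not reach the Bell numbers. A
criterion based on the limit of $a_{n+1}/(na_{n})$ appears in~\cite{LLX}. The
principle behind our proof is due to \'Ecalle~\cite{Ecalle}: singularities of
a Borel transform give solutions of the linearized equation. We prove the form
of it that we need directly.

\section{The operator $V$}

\subsection{Reduction from the cube}
\label{subsection_cube}

Let $\theta(y_{1},\ldots,y_{m+1})$ be $1$ if its arguments have the relative
order $\sigma$, and $0$ otherwise. The cube $[0,z]^{n}$ is divided into $n!$
simplices of equal volume, one for each permutation. As in~\cite{EKP}, this
gives
\begin{equation}
\alpha_{n}(\sigma)\frac{z^{n}}{n!}
=\int_{[0,z]^{n}}\prod_{j=1}^{n-m}
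\bigl(1-\theta(y_{j},\ldots,y_{j+m})\bigr)\,dy .
\label{equation_cube}
\end{equation}
Expand the product. A term is indexed by a pair $(n,J)$ with
$J\subseteq\{1,\ldots,n-m\}$. Its \emph{weight} is $(-1)^{|J|}$ times the volume
of the set of points having an occurrence of $\sigma$ in each window
$\{j,\ldots,j+m\}$ with $j\in J$. Call $(n,J)$ \emph{connected} if $n\geq1$ and
any two adjacent positions lie in a common window. In particular
$(1,\emptyset)$ is connected. Every pair is a concatenation of connected pairs
in exactly one way, and the weights multiply. Hence, as formal series,
\begin{equation}
A_{\sigma}(z)=\frac{1}{1-C_{\sigma}(z)},
\label{equation_cluster}
\end{equation}
where $C_{\sigma}(z)$ is the total weight of the connected pairs. This is the
cluster formula of~\cite{GJ}.

\begin{proposition}
Let $g=(I-V)^{-1}\mathbf{1}=\sum_{j\geq0}V^{j}\mathbf{1}$, where $\mathbf{1}$
is the constant function. Then
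$$\frac{1}{A_{1423}(z)}=1-\int_{0}^{z}g(y)\,dy .$$
\label{proposition_g}
\end{proposition}
\begin{proof}
Taking complements, we may work with the pattern $4132$, that is, with the
condition $y_{1}>y_{3}>y_{4}>y_{2}$. In a connected pair, successive elements of
$J$ differ by at most $3$. A difference of $1$ gives weight zero, since an
occurrence begins with a descent followed by an ascent. Cut $J$ at each
difference of $3$. This divides it into runs, and two successive runs share
exactly one coordinate.

A run of $k$ windows, starting at $1,3,\ldots,2k-1$, imposes the condition
$$y_{1}>y_{3}>\cdots>y_{2k+1}>y_{2k+2}>y_{2k}>\cdots>y_{2}>0 .$$
Fix its end points $y_{1}=y$ and $y_{2k+2}=s<y$. Then $k$ ordered coordinates lie
in $(s,y)$ and $k$ lie in $(0,s)$, so the signed volume is
$(-1)^{k}(y-s)^{k}s^{k}/k!^{2}$. The sum over $k\geq1$ is the kernel
in~(\ref{equation_V}). Therefore the connected pairs with $j$ runs have total
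weight $\int_{0}^{z}(V^{j}\mathbf{1})(y)\,dy$. Now
apply~(\ref{equation_cluster}).
\end{proof}

\subsection{Bounds and the Laplace transform}

For complex $y$, we integrate in~(\ref{equation_V}) along the segment from $0$
to $y$. Then $V$ maps entire functions to entire functions.

\begin{lemma}
The function $g$ is entire and $|g(y)|\leq2e^{|y|^{2}+6|y|}$.
\label{lemma_entire}
\end{lemma}
\begin{proof}
We have $|J_{0}(2\sqrt w)-1|\leq e^{2\sqrt{|w|}}\leq e^{1+|w|}$. If
$|f(s)|\leq Me^{|s|^{2}+6|s|}$ for all $s$, then with $r=|y|$,
$$|(Vf)(y)|\leq M\int_{0}^{r}e^{1+s(r-s)+s^{2}+6s}\,ds
\leq\frac{Me}{r+6}\,e^{r^{2}+6r}\leq\frac{M}{2}\,e^{r^{2}+6r}.$$
So the series $\sum V^{j}\mathbf{1}$ converges locally uniformly and obeys the
bound.
\end{proof}

The growth is much slower on the negative axis. Put $h(x)=g(-x)$ and
$$\phi(u)=u+\frac1u .$$

\begin{proposition}
For $x\geq0$ we have $|h(x)|\leq e^{2x}$. For $\re u>2$, the Laplace transform
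$H$ of $h$ satisfies
\begin{equation}
(u-1)\cdot H(u)=1-H(\phi(u)).
\label{equation_functional}
\end{equation}
\label{proposition_H}
\end{proposition}
\begin{proof}
The equation $g=\mathbf{1}+Vg$ at $y=-x$ reads
\begin{equation}
h(x)=1-\int_{0}^{x}\Bigl(J_{0}\bigl(2\sqrt{s(x-s)}\bigr)-1\Bigr)h(s)\,ds .
\label{equation_h}
\end{equation}
Since $|J_{0}|\leq1$ on the real line, Gronwall's inequality gives the bound.
Termwise integration shows that
$$\int_{s}^{\infty}e^{-ux}J_{0}\bigl(2\sqrt{s(x-s)}\bigr)dx
=e^{-us}\sum_{k\geq0}\frac{(-s)^{k}}{k!\,u^{k+1}}=\frac{e^{-s\phi(u)}}{u}.$$
By Fubini's theorem the transform of~(\ref{equation_h}) is
$uH(u)=1-H(\phi(u))+H(u)$.
\end{proof}

\section{Poles and differential equations}

In this section we prove the two criteria. The letters $h$ and $H$ now denote
arbitrary functions as in Theorem~\ref{theorem_Laplace}.

\subsection{Poles of the Laplace transform}

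By~(\ref{equation_tame}), a tame $H$ has finitely many poles in each half-plane
$\re u\geq\delta>0$. At a pole $\lambda$ of order $m_{\lambda}$, the residue of
$H(u)e^{ux}$ is $p_{\lambda}(x)e^{\lambda x}$ for a polynomial $p_{\lambda}$ of
degree exactly $m_{\lambda}-1$.

\begin{lemma}
Let $H$ be tame, with no pole on the line $\re u=\delta>0$. Then
$$h(x)=\sum_{\re\lambda>\delta}p_{\lambda}(x)e^{\lambda x}+\varepsilon(x),$$
where $\varepsilon^{(k)}(x)=O(e^{\delta x})$ as $x\to+\infty$, for every
$k\geq0$.
\label{lemma_expansion}
\end{lemma}
\begin{proof}
Fix $k$ and use~(\ref{equation_tame}) with $K=k+2$. We may replace $R$ by a
truncation of its Laurent series at infinity. Since $H(u)\to0$ as
$u\to+\infty$, this truncation is a polynomial in $1/u$ without constant term.
It is thus the Laplace transform of a polynomial $r(x)$. The function $H-R$ is
integrable on vertical lines far to the right, so Laplace inversion expresses
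$h-r$ as an integral over such a line. By~(\ref{equation_tame}) we can move the
line to $\re u=\delta$. This collects the residues and leaves
$$\varepsilon(x)=r(x)+\frac{1}{2\pi i}\int_{\re u=\delta}
\bigl(H(u)-R(u)\bigr)e^{ux}\,du .$$
The integrand is $O(|u|^{-k-2}e^{\delta x})$, so we may differentiate $k$ times
under the integral sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_Laplace}]
If $h$ satisfies an equation of order $r$, then the field
$\CC(x)(h,h',h'',\ldots)$ has transcendence degree at most $r$ over $\CC(x)$.
So it is enough to find $N$ algebraically independent elements of this field.

Let $\lambda_{1},\ldots,\lambda_{N}$ be the given poles. Choose $\delta$ as in
Lemma~\ref{lemma_expansion} with $\delta<\re\lambda_{j}$ for all $j$, and put
$$q_{j}(u)=\frac{1}{u-\lambda_{j}}\prod_{\re\lambda>\delta}(u-\lambda)^{m_{\lambda}}.$$
The operator $q_{j}(d/dx)$ annihilates $p_{\lambda}(x)e^{\lambda x}$ for
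$\lambda\neq\lambda_{j}$. It sends the remaining term to a nonzero constant
times $e^{\lambda_{j}x}$. Hence a constant multiple $h_{j}$ of $q_{j}(d/dx)h$
satisfies
$$h_{j}(x)=e^{\lambda_{j}x}\bigl(1+o(1)\bigr)\quad\text{as $x\to+\infty$.}$$

Suppose that there is a relation
$\sum c_{a,k}\,x^{a}h_{1}^{k_{1}}\cdots h_{N}^{k_{N}}=0$, where the sum is
finite and nonempty and all $c_{a,k}$ are nonzero. By linear independence, the
numbers $\mu_{k}=k_{1}\lambda_{1}+\cdots+k_{N}\lambda_{N}$ are distinct for
distinct $k$. Let $\beta$ be the largest value of $\re\mu_{k}$ that occurs. Let
$b$ be the largest value of $a$ among the terms with $\re\mu_{k}=\beta$.
Dividing the relation by $x^{b}e^{\beta x}$ gives
$$\sum_{k:\ \re\mu_{k}=\beta}c_{b,k}\,e^{ix\operatorname{Im}\mu_{k}}
\longrightarrow0\quad\text{as $x\to+\infty$.}$$
The frequencies are distinct, so the mean square of the left-hand side over
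$[0,X]$ tends to $\sum|c_{b,k}|^{2}>0$. This is a contradiction.
\end{proof}

\subsection{Poles of the exponential generating function}

Let $f$ and $F$ be as in Theorem~\ref{theorem_Borel}. We use the variable
$u=1/t$. Let $\KK$ be the field of Laurent series in $1/u$ that converge for
large $|u|$. Let $\KK\{Y\}$ be the ring of polynomials in $Y,Y',Y'',\ldots$
over $\KK$, where the prime denotes $d/du$. For
$b(z)=\sum b_{n}z^{n}/n!$, define the formal and the truncated Laplace
transforms
$$\widehat\LL b=\sum_{n\geq0}b_{n}u^{-n-1},\qquad
(\LL_{\zeta}b)(u)=\int_{0}^{\zeta}b(z)e^{-uz}\,dz .$$
The second is defined when $b$ is holomorphic near the segment $[0,\zeta]$.
Put $\Phi=\widehat\LL f=u^{-1}F(1/u)$. An equation for $F$ with convergent
coefficients gives an equation of the same order for $\Phi$ over $\KK$.

In the next lemma, $u$ tends to infinity along a ray on which
$\re(\zeta u)>0$. A function is \emph{negligible} if it is
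$O(|u|^{C}e^{-\re(\zeta u)})$ for some $C$.

\begin{lemma}
Let $f$ have no pole on $[0,\zeta]$ and let $P\in\KK\{Y\}$. If $P(\Phi)=0$, then
$P(\LL_{\zeta}f)$ is negligible. If $P(\Phi)$ is nonzero with leading term
$cu^{d}$, then $P(\LL_{\zeta}f)\sim cu^{d}$.
\label{lemma_truncated}
\end{lemma}
\begin{proof}
Say that a function \emph{represents} a formal series if the series equals
$p+\widehat\LL b$ and the function differs from $p+\LL_{\zeta}b$ by a
negligible amount. Here $p$ is a polynomial in $u$, and $b$ is holomorphic in a
convex neighborhood of $[0,\zeta]$.

The $j$th derivative of $\LL_{\zeta}f$ is $\LL_{\zeta}((-z)^{j}f)$, so it
represents $\Phi^{(j)}$. An element of $\KK$ represents itself. Indeed, it
equals $p+\widehat\LL b$ with $b$ entire of exponential type. For large $u$ its
sum is $p$ plus the Laplace integral of $b$ over the whole ray through $\zeta$,
and the part beyond $\zeta$ is negligible.

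Representation is clearly compatible with sums. For products, we have
$$\widehat\LL b_{1}\cdot\widehat\LL b_{2}=\widehat\LL(b_{1}*b_{2}),\qquad
u\cdot\widehat\LL b=b(0)+\widehat\LL b',$$
where $(b_{1}*b_{2})(z)=\int_{0}^{z}b_{1}(s)b_{2}(z-s)\,ds$. Both identities hold
for $\LL_{\zeta}$ up to negligible errors. In the first, the error is an
integral over the points $z_{1},z_{2}\in[0,\zeta]$ with
$|z_{1}+z_{2}|>|\zeta|$. In the second, it is $-b(\zeta)e^{-\zeta u}$. All the
functions involved are polynomially bounded, so representation is compatible
with products.

Therefore $P(\LL_{\zeta}f)$ represents $P(\Phi)=p+\widehat\LL b$. If this
series is zero, then $p=0$, and $b=0$ by analytic continuation. This proves the
first claim. The second follows from Watson's lemma, by which $\widehat\LL b$
is the asymptotic expansion of $\LL_{\zeta}b$.
\end{proof}

At a pole $\omega$ of $f$, write
$2\pi i\Res_{z=\omega}f(z)e^{-uz}=p_{\omega}(u)e^{-\omega u}$. Then
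$p_{\omega}$ is a nonzero polynomial. The next proposition says that this
residue solves the linearization of every equation for $\Phi$.

\begin{proposition}
Let $P\in\KK\{Y\}$ satisfy $P(\Phi)=0$, and put
$c_{j}=(\partial P/\partial Y^{(j)})(\Phi)$. Then for every pole $\omega$ of
$f$,
\begin{equation}
\sum_{j}c_{j}\cdot\Bigl(\frac{d}{du}-\omega\Bigr)^{j}p_{\omega}=0 .
\label{equation_linearized}
\end{equation}
\label{proposition_linearized}
\end{proposition}
\begin{proof}
Let $\vartheta=\arg\omega$. Choose $\rho>|\omega|$ such that $f$ has no pole on
$|z|=\rho$. Next choose $\eta>0$ so small that $\rho'=\rho\cos\eta$ exceeds
$|\omega|$, and that all poles in the sector $|z|\leq\rho$,
$|\arg z-\vartheta|\leq\eta$ lie on its axis. Let $\Phi_{\pm}=\LL_{\zeta}f$ for
$\zeta=\rho e^{i(\vartheta\pm\eta)}$. Take $u=xe^{-i\vartheta}$ with
$x\to+\infty$. For both values of $\zeta$, negligible then means
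$O(x^{C}e^{-\rho'x})$. By the residue theorem,
\begin{equation}
\Phi_{-}=\Phi_{+}+E+\varepsilon,\qquad
E(u)=\sum_{\nu}p_{\nu}(u)e^{-\nu u},
\label{equation_jump}
\end{equation}
where $\nu$ runs over the poles in the sector. The term $\varepsilon$ is an
integral over the arc, so it and all its derivatives are negligible.

Let $\mathcal I=\{Q\in\KK\{Y\}:Q(\Phi)=0\}$. Consider the ring of finite formal
sums $\sum_{\mu}Q_{\mu}e^{-\mu u}$ with $Q_{\mu}\in\KK\{Y\}$ and
$\mu\in e^{i\vartheta}[0,\infty)$. Let $\mathcal J$ be the ideal of those sums
in which $Q_{\mu}\in\mathcal I$ whenever $|\mu|<\rho'$. Let $\tau$ be the
substitution $Y^{(j)}\mapsto Y^{(j)}+E^{(j)}$, which fixes $\KK$ and the
exponentials.

We claim that $\tau(\mathcal I)\subseteq\mathcal J$. Let $Q\in\mathcal I$ and
write $\tau(Q)=\sum Q_{\mu}e^{-\mu u}$. By Lemma~\ref{lemma_truncated},
$Q(\Phi_{-})$ is negligible. By~(\ref{equation_jump}), so is
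\begin{equation}
Q(\Phi_{+}+E)=\sum_{\mu}Q_{\mu}(\Phi_{+})\,e^{-|\mu|x}.
\label{equation_sum}
\end{equation}
Suppose that the claim fails, and take $\mu$ of least modulus with
$Q_{\mu}\notin\mathcal I$. Then $|\mu|<\rho'$. By Lemma~\ref{lemma_truncated},
the earlier terms of~(\ref{equation_sum}) are negligible, and the term indexed
by $\mu$ is asymptotic to $cu^{d}e^{-|\mu|x}$ with $c\neq0$. The later terms are
exponentially smaller than this one. So the sum is not negligible, and this
contradiction proves the claim.

The ideal $\mathcal J$ is generated by $\mathcal I$ and the exponentials with
$|\mu|\geq\rho'$. Hence $\tau(\mathcal J)\subseteq\mathcal J$, and
$P(Y+kE)=\tau^{k}(P)$ lies in $\mathcal J$ for every positive integer $k$. Take
the coefficient of $e^{-\omega u}$ in $P(Y+kE)$ and set $Y=\Phi$. The result is
a polynomial in $k$, with formal Laurent series as coefficients, that vanishes
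at all positive integers. So its linear coefficient is zero. That coefficient
is the left-hand side of~(\ref{equation_linearized}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_Borel}]
Suppose that $P(\Phi)=0$ for a nonzero $P\in\KK\{Y\}$ of order at most $r$, and
choose such a $P$ of least total degree. Some partial derivative of $P$ is a
nonzero polynomial of smaller degree, so the series $c_{0},\ldots,c_{r}$ are not
all zero. Let $u^{d}$ be the highest power of $u$ occurring in them, and let
$\gamma_{j}$ be its coefficient in $c_{j}$. The coefficient of
$u^{d+\deg p_{\omega}}$ in~(\ref{equation_linearized}) gives
$$\gamma_{0}+\gamma_{1}(-\omega)+\cdots+\gamma_{r}(-\omega)^{r}=0 .$$
Thus all poles of $f$ are roots of one nonzero polynomial of degree at most
$r$, and $N\leq r$.
\end{proof}

\section{1423-Avoiding permutations}
\label{section_1423}

We return to the functions $h$ and $H$ of Proposition~\ref{proposition_H}.
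Write $u_{0}=u$ and $u_{j+1}=\phi(u_{j})$. Since
\begin{equation}
\re\phi(u)=\bigl(1+|u|^{-2}\bigr)\cdot\re u ,
\label{equation_real_part}
\end{equation}
the right half-plane is invariant under $\phi$ and under taking preimages.
Within it, real parts increase strictly along orbits.

\subsection{Meromorphic continuation}

An orbit that starts far away, close to the imaginary axis, can come near the
origin. The next lemma shows that this does not happen in a half-plane
$\re u\geq\delta$.

\begin{lemma}
For each $\delta>0$ there is an integer $n_{0}$ with the following property. If
$\re u\geq\delta$ and $|u_{n}|\leq3$, then $n\leq n_{0}$ and
$|u|^{2}\leq9+3n_{0}$.
\label{lemma_orbit}
\end{lemma}
\begin{proof}
From $u_{j+1}^{2}=u_{j}^{2}+2+u_{j}^{-2}$ we get $|u_{j}|^{2}\leq|u_{j+1}|^{2}+3$
when $|u_{j}|\geq1$. This inequality is trivial when $|u_{j}|<1$. Hence
$|u_{j}|^{2}\leq9+3(n-j)$ for $0\leq j\leq n$. By~(\ref{equation_real_part}),
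$$3\geq\re u_{n}\geq\delta\cdot\prod_{i=1}^{n}\Bigl(1+\frac{1}{9+3i}\Bigr).$$
The infinite product diverges, so $n$ is bounded in terms of $\delta$. The case
$j=0$ then bounds $|u|$.
\end{proof}

\begin{proposition}
The function $H$ is tame, and for $\re u>0$ it is given by
\begin{equation}
H(u)=\sum_{n\geq0}\frac{(-1)^{n}}{(u_{0}-1)(u_{1}-1)\cdots(u_{n}-1)} .
\label{equation_series}
\end{equation}
\label{proposition_tame}
\end{proposition}
\begin{proof}
If $\re u>3$, then $|u_{j}-1|>2$ and $|H(u_{j})|\leq1$ for all $j$. So
iterating~(\ref{equation_functional}) gives~(\ref{equation_series}) there.

Now let $\re u\geq\delta$. By Lemma~\ref{lemma_orbit}, $|u_{j}-1|>2$ for all
$j>n_{0}$. The part of the series with $n\geq n_{0}$ is therefore the rational
function $\prod_{j\leq n_{0}}(u_{j}-1)^{-1}$ times a uniformly convergent
series of holomorphic functions. This gives the meromorphic continuation. It
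also shows that $H$ is holomorphic at every point whose orbit misses $1$.

If moreover $|u|^{2}>9+3n_{0}$, then $|u_{j}-1|>2$ for all $j\geq0$. Let $R$ be
the sum of the terms with $n<K$, which is a rational function. Then
$$|H(u)-R(u)|\leq2\prod_{j=0}^{K}|u_{j}-1|^{-1}=O(|u|^{-K-1}),$$
because $u_{j}=u+O(1/u)$ for each fixed $j$.
\end{proof}

\subsection{The poles}

The poles were located in~\cite{BCG}. We include the short argument.

\begin{lemma}
The poles of $H$ in $\re u>0$ are $1$ and its iterated preimages under $\phi$.
They are simple. Their residues are given by $c_{1}=1-H(2)$ and
$$c_{\lambda}=-\frac{c_{\phi(\lambda)}}{(\lambda-1)\,\phi'(\lambda)}
\quad\text{for $\lambda\neq1$.}$$
\label{lemma_poles}
\end{lemma}
\begin{proof}
We saw above that there are no other poles.
Equation~(\ref{equation_functional}) holds throughout the half-plane by
continuation. At $u=2$ the series~(\ref{equation_series}) alternates, its first
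term is $1$, and its terms decrease strictly in absolute value. Hence
$H(2)<1$. Since $\phi(1)=2$, equation~(\ref{equation_functional}) gives a simple
pole at $1$ with residue $1-H(2)$. Any other iterated preimage $\lambda$ has
$0<\re\lambda<1$, so $\lambda\neq1$ and $\phi'(\lambda)=1-\lambda^{-2}\neq0$. The
rest follows from~(\ref{equation_functional}) by induction.
\end{proof}

Let $\lambda_{0}=1$. For $n\geq1$, let $\lambda_{n}$ be either solution of
$\phi(\lambda_{n})=\lambda_{n-1}$. All these numbers are poles of $H$. We prove
their independence by a total ramification argument at the prime $3$.

\begin{proposition}
The numbers $\lambda_{0},\lambda_{1},\lambda_{2},\ldots$ are linearly independent
over $\QQ$.
\label{proposition_independent}
\end{proposition}
\begin{proof}
Since $\lambda_{n}^{2}-\lambda_{n-1}\lambda_{n}+1=0$, each $\lambda_{n}$ is an
algebraic unit. The field $\QQ(\lambda_{n})$ has degree at most $2^{n}$ and
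contains $\lambda_{0},\ldots,\lambda_{n}$. Let $v$ be an extension of the
$3$-adic valuation to $\overline{\QQ}$, with $v(3)=1$, and put
$e_{n}=\lambda_{n}-(-1)^{n}$. The quadratic equation gives
$$e_{n}^{2}=\lambda_{n}\bigl(\lambda_{n-1}-2(-1)^{n}\bigr)
=\lambda_{n}\bigl(e_{n-1}-3(-1)^{n}\bigr).$$
As $e_{0}=0$ and $v(\lambda_{n})=0$, we obtain $v(e_{1})=1/2$. By induction,
$v(e_{n})=2^{-n}$ for all $n\geq1$. So the ramification index of $v$ in
$\QQ(\lambda_{n})$ is at least $2^{n}$, and this field has degree exactly
$2^{n}$. In particular $\lambda_{n}\notin\QQ(\lambda_{n-1})$, so $\lambda_{n}$ is
not a rational combination of its predecessors.
\end{proof}

\subsection{Transcendence and asymptotics}

\begin{proof}[Proof of Theorem~\ref{theorem_1423}]
The function $h$ is entire by Lemma~\ref{lemma_entire}, and its Laplace
transform is tame by Proposition~\ref{proposition_tame}. By
Lemma~\ref{lemma_poles} and Proposition~\ref{proposition_independent},
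Theorem~\ref{theorem_Laplace} applies for every $N$. Hence $h$ is
differentially transcendental, and so is $g(z)=h(-z)$. By
Proposition~\ref{proposition_g} we have $g=A_{1423}'/A_{1423}^{2}$, which would
be differentially algebraic if $A_{1423}$ were.
\end{proof}

Lemmas~\ref{lemma_expansion} and~\ref{lemma_poles} also give a complete
asymptotic expansion of $h$. The preimages of $1$ are $e^{\pm i\pi/3}$, with
residues $c_{1}e^{\pm i\pi/6}/\sqrt3$. Their preimages have real parts
$0.3515\ldots$ and $0.1484\ldots$, and all further poles lie to the left of
$0.3516$. Taking $\delta=0.36$ yields~(\ref{equation_example}) with
$c=c_{1}=H(5/2)$.

\section{Ordinary generating functions}

\begin{proof}[Proof of Corollary~\ref{corollary_patterns}]
By Theorem~\ref{theorem_Borel}, it suffices to show in each case that
$1/A_{\sigma}$ is entire and has infinitely many zeros.

For $\sigma=1423$, the function $1/A_{\sigma}$ is entire of order at most $2$ by
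Proposition~\ref{proposition_g} and Lemma~\ref{lemma_entire}. If it had
finitely many zeros, then by Hadamard's theorem it would equal $pe^{q}$ for
polynomials $p$ and $q$. This contradicts Theorem~\ref{theorem_1423}.

For a monotone $\sigma$, the function $w=1/A_{\sigma}$ satisfies
$w+w'+\cdots+w^{(m)}=0$ by~\cite{EN03}. It is thus a linear combination of
exponentials with constant coefficients. Since $w=1-z+O(z^{3})$, at least two
exponentials occur. Hence $w$ is not of the form $p(z)e^{az}$, and by
Hadamard's theorem it has infinitely many zeros.

Finally let $\sigma$ be non-overlapping. We extend the argument given for $213$
in~\cite{EKP}. In the notation of Section~\ref{subsection_cube}, a connected
pair of nonzero weight consists of $k\geq0$ windows, each sharing one position
with the next. Therefore
$$C_{\sigma}(z)=\sum_{k\geq0}(-1)^{k}v_{k}z^{km+1}.$$
Here $v_{k}>0$, since an occurrence can be continued from any interior value of
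its first coordinate. Also $v_{k}\leq1/(k+1)!$, since the order of the
coordinates $y_{1},y_{m+1},\ldots,y_{km+1}$ is prescribed. So $C_{\sigma}$ is
entire and is not a polynomial. With $\xi=e^{2\pi i/m}\neq1$ we have
$C_{\sigma}(\xi z)=\xi\,C_{\sigma}(z)$. If $C_{\sigma}$ took the value $1$ only
finitely often, the same would be true of the value $\xi$, contrary to Picard's
great theorem. Now use~(\ref{equation_cluster}).
\end{proof}

\section{Concluding remarks}

Of the seven classes of patterns of length four, four have a differentially
algebraic exponential generating function and the class of $1423$ does not. The
classes of $2143$ and $2413$ are not covered by our results. Are their
exponential generating functions also differentially transcendental?

The pattern $1423$ is the first member of the family
$1\,\ell\,2\,3\cdots(\ell-1)$ studied in~\cite{BCG,DFM}. For length $\ell$ the
map $\phi$ is replaced by $u+u^{3-\ell}$. When $\ell\geq5$ this map does not
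preserve the right half-plane, and the proof of
Proposition~\ref{proposition_tame} fails. Is there a version of
Theorem~\ref{theorem_Laplace} that treats the whole family?

Theorem~\ref{theorem_Laplace} uses only the rank of the group generated by the
poles. In view of Ostrowski's theorem, one may ask whether this group must be
finitely generated when $h$ is differentially algebraic.

Lastly, subtracting a rational function from an exponential generating function
changes the ordinary one by a D-finite series. So for meromorphic exponential
generating functions with complex coefficients, Theorem~\ref{theorem_Borel}
reduces the conjecture of Pak and Yeliussizov to the case of entire functions.
Poles give no information in that case, and it remains open.

\end{document}
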